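\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Truncated hypergeometric series and Jacobi sums]{Truncated hypergeometric series, Jacobi sums, and supercongruences beyond the third power}
\author{Claude}
\date{Autonomous unpublished manuscript}

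\begin{abstract}
Deines, Fuselier, Long, Swisher and Tu showed that a truncated ${}_nF_{n-1}(1)$ series is congruent to $-\G_p(1/n)^n$ modulo $p^2$ when $p\equiv1\pmod n$, and Wang and Pan raised the modulus to $p^3$. We determine the error modulo $p^5$ (modulo $p^4$ for $n=3,4$) for every truncation length divisible by $p$. We prove Dwork-type supercongruences modulo $p^{3s}$ for all primes $p\ge5$ not dividing $n$, and show that the exponent $3s$ cannot be raised in general. We also give a basic hypergeometric analogue modulo the cube of a cyclotomic polynomial.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation}
Fix an integer $n\ge3$ and put
\[
A(k)=\frac{(1-\frac1n)_k^n}{k!^n},\qquad
S(N)=\sum_{k=0}^{N-1}A(k)={}_nF_{n-1}\left[\begin{matrix}\frac{n-1}n&\frac{n-1}n&\cdots&\frac{n-1}n\\&1&\cdots&1\end{matrix}\;;\;1\right]_{N-1}.
\]
For a prime $p\equiv1\pmod n$, the $p$-adic Gamma value $\gamma_p=-\G_p(\frac1n)^n$ is, up to sign, a product of Jacobi sums. Deines, Fuselier, Long, Swisher and Tu \cite[Theorem 6]{DFLST} proved that $S(p)\equiv\gamma_p\pmod{p^2}$, and conjectured that
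\begin{equation}\label{WP}
S(p)\equiv-\G_p\left(\frac1n\right)^n\pmod{p^3}.
\end{equation}
Wang and Pan \cite{WP} proved \eqref{WP}, which to our knowledge is the strongest result available for general $n$. Guo \cite{Guo} found a basic hypergeometric analogue of the congruence modulo $p^2$. Variants, again modulo a square, appear in \cite{Guo,LTW,HW}.

Several questions remain. One would like to know whether $p^3$ is the true modulus and what the next term is, and what happens when $p\not\equiv1\pmod n$. Also, Roberts and Rodriguez Villegas \cite{RRV} expect a supercongruence to be the first of a sequence comparing the truncations at $p^s$ and $p^{s-1}$. Their conjecture is stated for parameters defined over $\Q$, and so does not cover $S(N)$. This paper addresses these questions for all $n\ge3$.

\subsection{Results}
Congruences between numbers are taken in $\Z_p$. Let $H_k^{(l)}=\sum_{i=1}^ki^{-l}$ and
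\[
\xi(k)=\left(k+\frac{n-1}{2n}\right)^2+\frac{n^2-1}{24n^2},\qquad T(N)=\sum_{k=0}^{N-1}A(k)\xi(k).
\]
For a prime $p\equiv1\pmod n$, define the $p$-adic integers
\[
\beta_k=2H_k^{(3)}-\frac1pH_{p-1}^{(2)}\quad(0\le k<p),\qquad \kappa=\sum_{k=0}^{p-1}A(k)\beta_k .
\]
Our main theorem says that the one constant $\kappa$ governs the error for all truncations.

\begin{theorem}\label{main}
Let $p\equiv1\pmod n$ be prime. Put $\delta=5$ if $n\ge5$ and $\delta=4$ if $n=3,4$. For every $N\ge1$ we have $T(N)\equiv0\pmod{N^3}$ and
\[
S(pN)\equiv-\G_p\left(\frac1n\right)^nS(N)+p^3\kappa\,T(N)\pmod{p^{\delta}N^3}.
\]
In particular $S(pN)\equiv\gamma_pS(N)\pmod{(pN)^3}$, and
\begin{equation}\label{p5}
S(p)\equiv-\G_p\left(\frac1n\right)^n+\frac{(n-1)(7n-5)}{24n^2}\,p^3\kappa\pmod{p^\delta}.
\end{equation}
\end{theorem}

We also find the leading term of the error along the powers of $p$. Here $B_i$ is the $i$th Bernoulli number.

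\begin{theorem}\label{sharp}
Let $p\equiv1\pmod n$ be prime and $\kappa'=\gamma_p+\sum_{k=0}^{p-1}A(k)\xi(k)\beta_k$. For all $s\ge1$,
\[
S(p^s)-\gamma_pS(p^{s-1})\equiv\xi(0)\,\kappa\,(\kappa')^{s-1}p^{3s}\pmod{p^{3s+1}}.
\]
When $n=p-1$, the right side is congruent to $-2B_{p-3}\,(-p^3/3)^s$.
\end{theorem}

So for $n=p-1$ the error has valuation exactly $3s$ for every $s$, unless $p$ divides the numerator of $B_{p-3}$. Below $10^9$ this happens only for $p=16843$ and $p=2124679$ \cite{MR}.

Next we remove the condition $p\equiv1\pmod n$. For a prime power $q\equiv1\pmod n$, let $\omega$ be the Teichm\"uller character of $\F_q$ and $\chi=\omega^{-(q-1)/n}$. In terms of Gauss and Jacobi sums, set
\[
\gamma_q=\frac{(-g(\chi))^n}{q}=(-1)^n\chi(-1)J(\chi,\chi)J(\chi,\chi^2)\cdots J(\chi,\chi^{n-2}).
\]
For $q=p$ this agrees with the earlier definition, by the Gross--Koblitz formula.

\begin{theorem}\label{tower}
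Let $p\ge5$ be prime and $q=p^e\equiv1\pmod n$, with $e\ge1$. For all $s,N\ge1$,
\[
S(q^sN)\equiv\gamma_q\,S(q^{s-1}N)\pmod{p^{3s}}.
\]
\end{theorem}

The value $\G_p(\frac1n)^n$ itself appears in every invertible residue class of $p$ modulo $n$, and each additional truncation gains two powers of $p$.

\begin{theorem}\label{depth}
Let $1\le t<n$, let $\ell\ge t+2$ with $\ell\equiv t\pmod2$, and put $d=\lfloor\frac{\ell-1}2\rfloor$. There are explicit $w_1,\dots,w_d\in\Q$, depending only on $n,t,\ell$, such that for every prime $p>n\ell$ for which $m=(tp-1)/n$ is an integer,
\[
\sum_{N=1}^dw_N\,\frac{S(pN)+S(pN-m)}2\equiv-(-p)^{t-1}\G_p\left(\frac1n\right)^n\pmod{p^\ell}.
\]
If $\ell\le n$, each average may be replaced by $S(pN)$.
\end{theorem}

The case $(t,\ell)=(1,3)$ is \eqref{WP}. For $n\ge5$, the next two cases hold for all $p\ge5$ and read as follows. If $2p\equiv1\pmod n$, then
\begin{equation}\label{half}
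S(p)\equiv\frac{n-2}{2n}\,p\,\G_p\left(\frac1n\right)^n\pmod{p^4}.
\end{equation}
If $p\equiv1\pmod n$ and $\theta=\frac{(n-1)(7n-5)}{24n(2n-1)}$, then
\begin{equation}\label{two}
(1+\theta)\sum_{k=0}^{p-1}A(k)-\theta\left(\frac n{n-1}\right)^n\sum_{k=p}^{2p-1}A(k)\equiv-\G_p\left(\frac1n\right)^n\pmod{p^5}.
\end{equation}

We turn to a basic hypergeometric analogue of \eqref{WP}, with base $z$. Let $(x;z)_k=\prod_{i=0}^{k-1}(1-xz^i)$, let $\Phi_M$ be the $M$th cyclotomic polynomial, and set
\[
\cS(N;z)=\sum_{k=0}^{N-1}(1+z^{2nk+n-1})\frac{(z^{2n-2};z^{2n})_k^n}{(z^{2n};z^{2n})_k^n}.
\]
This tends to $2S(N)$ as $z\to1$.

\begin{theorem}\label{basic}
Let $M>1$ be odd with $M\equiv1\pmod n$, and put $m=\frac{M-1}n$ and $D=M-1-m$. For all $N\ge1$, modulo $\Phi_M(z)^3$,
\begin{multline*}
\cS(MN;z)\equiv\cS(N;z^{M^2})\,\frac{(z^{-2n};z^{-2n})_D}{(z^{2n};z^{2n})_m^{n-1}}\\
\cdot\left(1-2n(n-1)(1-z^M)^2\left(\frac{M^2-1}{24}+\sum_{i=1}^m\frac{z^{2ni}}{(1-z^{2ni})^2}\right)\right).
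\end{multline*}
\end{theorem}

Guo's congruence modulo $\Phi_M^2$ concerns $N=1$, and has the weight $z^{2nk}$ where we have $1+z^{2nk+n-1}$. The substitution $z\mapsto z^{M^2}$ also occurs in Straub's congruences for Ap\'ery polynomials \cite{Straub}.

Finally, it is asked in \cite{DFLST} whether $\gamma_q$ occurs in the Galois representation of the higher dimensional Legendre variety $C_{n,1}$, and Theorem 4 there shows that it does for $n=3,4$. For a character $\eta\ne\varepsilon$ of $\F_q^\times$ with $\eta^n=\varepsilon$, let $\eta^{(s)}$ be its composite with the norm from $\F_{q^s}$. Using Greene's Gaussian hypergeometric functions, put
\[
L(\eta,X)=\exp\left(-\sum_{s\ge1}(-q^s)^{n-1}\,{}_nF_{n-1}\left(\begin{matrix}\eta^{(s)},&\eta^{(s)},&\dots,&\eta^{(s)}\\&\varepsilon,&\dots,&\varepsilon\end{matrix};1\right)_{q^s}\frac{X^s}s\right).
\]
By \cite[\S4.1]{DFLST}, $L(\eta,X)^{(-1)^n}$ is the $L$-function of a character sum, hence rational, and it is a factor of the zeta function of $C_{n,1}$.

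\begin{theorem}\label{gauss}
Let $p\ge5$ be prime and $q=p^e\equiv1\pmod n$. For every $\eta$ as above, $(-g(\overline\eta))^n/q$ is a reciprocal zero of $L(\eta,X)$.
\end{theorem}

Such a zero is to be expected from Katz's description of the local monodromy at $1$ \cite{Katz}. We include Theorem \ref{gauss} because our method gives a short direct proof.

The method is to sum over blocks of $p$ consecutive terms, which defines an operator on $p$-adic power series in the spirit of Dwork \cite{Dwork}. Zheng \cite{Zheng} uses an operator of this kind for an Ap\'ery-like sequence. The key step is Proposition \ref{residue}, which exhibits an exact eigenfunctional. It is a $p$-adic limit of the residue calculation behind the Karlsson--Minton formula, and the use of that formula for $S(p)$ is an idea of Zudilin (see \cite[\S6]{DFLST}). We also use the reflection symmetry of the summand, which is applied modulo small powers of $p$ in \cite{BD,WP}.

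\subsection{Outline of this paper}
Section \ref{Prelim} fixes notation, and Section \ref{Blocks} studies the block operator. Theorems \ref{main}--\ref{depth} are proved in Section \ref{Super}, Theorem \ref{basic} in Section \ref{Basic}, and Theorem \ref{gauss} in Section \ref{Gauss}. Section \ref{Rem} gives examples and says what is left open.

\section{Preliminaries}\label{Prelim}
From now on $p\ge5$ is a prime not dividing $n$.

\subsection{Power series and residues}
Let $\cT$ be the ring of series $\sum_{l\ge0}c_lk^l$ over $\Z_p$ with $c_l\to0$, with its $p$-adic topology. Let $\cR=\Z_p[[pk]]$ be the closed subring where $c_l\in p^l\Z_p$. Both rings are stable under $k\mapsto c\pm k$ for $c\in\Z_p$, and their elements are determined by their values on $\Z_p$. For $f\in\cT$, let $\bar f\in\F_p[k]$ be its reduction.

We view $\cT$ inside the $p$-adic completion of $\Z_p((1/k))$, and write $\Res$ for the coefficient of $k^{-1}$, extended $\Q_p$-linearly. It is invariant under $k\mapsto k+c$. The following two facts come from approximating $F\in\cT$ by polynomials.
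\begin{itemize}
\item[a)] If $G$ is a polynomial with all its roots in $\Z_p$, then $\Res(F/G)$ is the sum of the residues of $F/G$ at those roots.
\item[b)] If $F_i\to F$ in $\cT$ and $G_i\to G$ coefficientwise in $\Z_p[[1/k]]$, then $\Res(F_iG_i)\to\Res(FG)$.
\end{itemize}

For an integer $\mu\ge0$, let $E_\mu=\prod_{i=1}^\mu(1+i/k)$. Each coefficient is an integer-valued polynomial in $\mu$. So $E_\mu\in1+k^{-1}\Z_p[[1/k]]$ is defined, and coefficientwise continuous, for all $\mu\in\Z_p$. For $1\le j<n$, put
\[
\rho_j(f)=\Res\big(k^{-j}E_{-j/n}^n\,f\big).
\]
The series $k^{-j}E_{-j/n}^n$ is the asymptotic expansion of $\G(k+1-\frac jn)^n/\G(k+1)^n$.

With $x=k+\frac{\mu+1}2$, we have for integers $\mu\ge0$
\[
(k/x)^\mu E_\mu=\prod_{i=1}^\mu\left(1+\frac{2i-\mu-1}{2x}\right)=1-\frac{\mu^3-\mu}{24x^2}+\cdots,
\]
which is even in $x$. The coefficients are polynomials in $\mu$, so the same holds for all $\mu$. Hence
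\begin{equation}\label{asym}
k^{-j}E_{-j/n}^n=x_j^{-j}\left(1-\frac{j(n^2-j^2)}{24n^2x_j^2}+\cdots\right),\qquad x_j=k+\frac{n-j}{2n},
\end{equation}
where the series in parentheses is even in $x_j$. Call $f\in\cT$ \emph{$j$-symmetric} if $f(\frac jn-1-k)=(-1)^{j-1}f(k)$, that is, if it has the parity of $x_j^{j-1}$. Call it \emph{$j$-antisymmetric} if it has the opposite parity. By \eqref{asym}, $\rho_j$ vanishes on $j$-antisymmetric series, $\rho_j(x_j^{j-1})=1$, and $\rho_1(\xi)=0$.

\subsection{$p$-adic Gamma functions and Gauss sums}
Recall that $\G_p(x+1)/\G_p(x)$ is $-x$ for $x\in\Z_p^\times$ and $-1$ for $x\in p\Z_p$. Also $\G_p(x)\G_p(1-x)=(-1)^{a_0(x)}$, where $a_0(x)\in\{1,\dots,p\}$ is congruent to $x$ modulo $p$. The Gross--Koblitz formula \cite{GK} says that for $q=p^e$ and $c\in\frac1{q-1}\Z$,
\begin{equation}\label{GK}
-g\big(\omega^{-(q-1)c}\big)=\pi^{(p-1)\sum_{i=0}^{e-1}\{p^ic\}}\prod_{i=0}^{e-1}\G_p(\{p^ic\}).
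\end{equation}
Here $\{\cdot\}$ is the fractional part, and $\pi$ is the root of $\pi^{p-1}=-p$ attached to the additive character.

\begin{lemma}\label{Lambda}
For $\mu\in\Z_p$, the function $\Lambda_\mu(k)=\G_p(pk+p\mu)/\G_p(pk)$ is a unit of $\cR$ which depends continuously on $\mu$. As a series in $y=pk$, it is congruent to $1$ modulo $(p,y^{p-1})$.
\end{lemma}

\begin{proof}
For an integer $\mu\ge0$ we have $\Lambda_\mu=\prod_{l=0}^{\mu-1}\big(-(y+pl+1)_{p-1}\big)$, and each factor is $1-y^{p-1}$ modulo $p$. It therefore suffices to prove uniform continuity in $\mu$. As $\Lambda_{\mu+\nu}(k)=\Lambda_\mu(k)\Lambda_\nu(k+\mu)$, this follows if $\Lambda_{p^s}\in1+p^s\cT$ for all $s\ge1$. The case $s=1$ is clear. If it holds for $s$, then
\[
\Lambda_{p^{s+1}}(k)=\prod_{c=0}^{p-1}\Lambda_{p^s}(k+cp^s)\equiv\Lambda_{p^s}(k)^p\equiv1\pmod{p^{s+1}}.\qedhere
\]
\end{proof}

\section{Sums over blocks}\label{Blocks}
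Let $1\le j,j'<n$ with $pj'\equiv j\pmod n$. Put
\[
a=\frac jn,\qquad a'=\frac{j'}n,\qquad m=pa'-a\in\{0,\dots,p-1\}.
\]
Let $A_j(k)=(1-a)_k^n/k!^n\in\Z_p$ and $\Sigma_j(N;f)=\sum_{k=0}^{N-1}A_j(k)f(k)$. For $0\le r<p$ define
\begin{equation}\label{U}
V(k)=\left(\frac{-\G_p(k+1-a)}{\G_p(1-a)\G_p(k+1)}\right)^n,\qquad
U_r(k)=\left(\G_p(a)\Lambda_{-a'}(k)\frac{(pk-pa'+1)_{m+r}}{(pk+1)_r}\right)^n\in\cR.
\end{equation}
The functional equation of $\G_p$ and the relation $\G_p(a)\G_p(1-a)=(-1)^{m+1}$ give
\begin{equation}\label{UV}
U_r(k)=\begin{cases}V(pk+r)&\text{if }r+m<p,\\ p^n(k+1-a')^nV(pk+r)&\text{if }r+m\ge p,\end{cases}
\end{equation}
with $V(pk+r)\in\cR$ in both cases.

For an integer $k\ge0$, $V(k)$ is what remains of $A_j(k)=\prod_{i=1}^k(i-a)^n/i^n$ when the factors divisible by $p$ are deleted. Those factors are $i-a=p(l-a')$ for $i=pl-m$ in the numerator, and $i=pl$ in the denominator. Hence $A_j(pk+r)=A_{j'}(k)U_r(k)$, and for $f\in\cT$,
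\[
\Sigma_j(pN;f)=\Sigma_{j'}(N;\psi f),\qquad\text{where}\quad\psi f(k)=\sum_{r=0}^{p-1}U_r(k)f(pk+r)\in\cR.
\]
The same formula defines $\psi f$ when $f\in\Q_p(k)$ has all its finite poles in $\Z_p$. In that case $\psi f$ has the form $F/G$ of a), because $pk+c$ is a unit of $\cT$ for $c\in\Z_p^\times$.

\begin{prop}\label{residue}
Let $f\in\cT$, or let $f\in\Q_p(k)$ have all its finite poles in $\Z_p$. Then
\[
\rho_{j'}(\psi f)=-(-p)^{j'-1}\G_p(a)^n\rho_j(f).
\]
\end{prop}

\begin{proof}
Polynomials are dense in $\cT$, so we may take $f$ rational. For an integer $\mu'\ge0$ put $\nu'=n\mu'+j'$, $\mu=p\mu'+m$ and $\nu=p\nu'=n\mu+j$. Consider
\[
R(k)=\frac{(k+1)_\mu^n}{(k+1)_\nu}=k^{-j}\frac{E_\mu^n}{E_\nu},\qquad
\widetilde R(k)=\frac{(k+1)_{\mu'}^n}{(k+1)_{\nu'}}=k^{-j'}\frac{E_{\mu'}^n}{E_{\nu'}}.
\]
From $(pk+1)_{pl}=(-p)^l(k+1)_l\Lambda_l(k)$ we get $R(pk+r)=(-p)^{-j'}\widetilde R(k)W_r(k)$, where
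\[
W_r=\frac{\Lambda_{\mu'}^n}{\Lambda_{\nu'}}\left(\frac{(pk+p\mu'+1)_{m+r}}{(pk+1)_r}\right)^n\frac{(pk+1)_r}{(pk+p\nu'+1)_r}\in\cT.
\]
Group the poles of $Rf$ by their class $r$ modulo $p$, and substitute $pk+r$ for $k$. By a),
\[
\Res(Rf)=p(-p)^{-j'}\Res\Big(\widetilde R(k)\sum_{r=0}^{p-1}W_r(k)f(pk+r)\Big).
\]
Now let $\mu'\to-a'$ in $\Z_p$. Then $\mu\to-a$ and $\nu,\nu'\to0$, and $W_r\to\G_p(a)^{-n}U_r$ by Lemma \ref{Lambda}. By b), the identity becomes $\rho_j(f)=p(-p)^{-j'}\G_p(a)^{-n}\rho_{j'}(\psi f)$.
\end{proof}

Suppose that $q=p^e\equiv1\pmod n$. Starting from $j_0=j$, define $1\le j_i<n$ by $pj_{i+1}\equiv j_i\pmod n$, so that $j_e=j$. Write $\psi^e$ for the composite of the corresponding $e$ operators. Proposition \ref{residue} and \eqref{GK} give
\begin{equation}\label{eigen}
\rho_j(\psi^ef)=\frac{\big(-g(\omega^{-(q-1)a})\big)^n}q\,\rho_j(f)\qquad(f\in\cT).
\end{equation}

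The next lemma gains one power of $p$ over the trivial estimate $\psi f\in\cR$.

\begin{lemma}\label{degree}
Let $f\in\cT$ with $\deg\bar f\le p-1$, and let $j'\le l\le p-2$. Then $\psi f$ is congruent modulo $p^{l+1}$ to a polynomial of degree less than $l$.
\end{lemma}

\begin{proof}
Write $\psi f$ as a series in $y=pk$. We must show that $p$ divides the coefficient of $y^l$. Put $P(y)=(y+1)_m^n$. By \eqref{U} and Lemma \ref{Lambda},
\begin{equation}\label{Umod}
U_r\equiv\G_p(a)^nP(y+r)\mod(p,y^{p-1}).
\end{equation}
So we may replace $\psi f$ by $\sum_{r\in\F_p}(P\bar f)(y+r)$. Now $\deg P\bar f\le pj'-j+p-1$, and $\sum_{r\in\F_p}r^i=0$ for $0\le i<p-1$. The sum therefore has degree less than $pj'$. Being invariant under $y\mapsto y+1$, it is a polynomial in $y^p-y$ of degree less than $j'$. Thus it has no term $y^l$.
\end{proof}

The reflection symmetry gains another power. For $\tau\in\cT$ put $\partial\tau=(k+1-a')^n\tau(k+1)-k^n\tau(k)$. By telescoping,
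\begin{equation}\label{tel}
\Sigma_{j'}(N;\partial\tau)=N^nA_{j'}(N)\tau(N).
\end{equation}

\begin{lemma}\label{reflect}
Let $f\in\cT$ be $j$-symmetric, and let $\Psi f\in\cR$ be the $j'$-symmetric part of $\psi f$. Then
\[
\psi f=\Psi f+\partial\tau,\qquad\text{where}\quad\tau(k)=\frac{p^n}2\sum_{i=1}^m(Vf)(pk-i)\in p^n\cR.
\]
\end{lemma}

\begin{proof}
By the reflection formula, $V(a-1-k)/V(k)$ is $(-1)^{nm}$ if $k$ is congruent modulo $p$ to one of $0,\dots,p-1-m$, and is $(-1)^{nm+n}$ otherwise. Since $nm\equiv j'-j\pmod2$, the corresponding signs for $Vf$ are $(-1)^{j'-1}$ and $(-1)^{j'-1+n}$. By \eqref{UV},
\[
\psi f=\sum_{r=0}^{p-1-m}(Vf)(pk+r)+(k+1-a')^n\tau(k+1).
\]
The substitution $k\mapsto a'-1-k$ takes $pk+r$ to $a-1-(pk+p-1-m-r)$, so the first sum is $j'$-symmetric. In the same way $\tau(a'-k)=(-1)^{j'-1+n}\tau(k)$. The substitution therefore takes the last term to $(-1)^{j'-1}k^n\tau(k)$, and the antisymmetric part of that term is $\partial\tau$.
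\end{proof}

Note that $\rho_{j'}(\Psi f)=\rho_{j'}(\psi f)$, and that the conclusion of Lemma \ref{degree} passes from $\psi f$ to $\Psi f$.

\section{Supercongruences}\label{Super}
Let $\cL_j$ be the $\Z_p$-module of $j$-symmetric $f\in\cT$ with $\deg\bar f\le p-1$, and let $\cW=\{f\in\cL_1:\rho_1(f)=0\}$. Then $\Psi\cL_j\subset\cL_{j'}$ and $\xi\in\cW$.

Suppose that $j'=1$ and $f\in\cL_j$. Then $\Psi f=\sum_lb_lx_1^{2l}$ with $b_l\in p^{2l}\Z_p$. Lemma \ref{degree} gives $b_1\in p^3\Z_p$, and $b_2\in p^5\Z_p$ if $p\ge7$. Subtracting $\rho_1(x_1^{2l})$ from each monomial, we obtain
\begin{equation}\label{split}
\Psi f=\rho_1(\Psi f)+b_1\xi+w,\qquad b_1\in p^3\Z_p,\quad w\in p^4\cW,
\end{equation}
and $w\in p^5\cW$ if $p\ge7$.

\subsection{Proof of Theorem \ref{tower}}
Let $f\in\cL_1$. Apply Lemma \ref{reflect} and \eqref{tel} along $j_0=1,j_1,\dots,j_e=1$. This gives $\Sigma_1(qN;f)\equiv\Sigma_1(N;\Psi^ef)\pmod{(pN)^n}$. As in \eqref{eigen}, $\rho_1(\Psi^ef)=\gamma_q\rho_1(f)$. By \eqref{split} for the last step, there is $f'\in\cW$ such that
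\[
\Sigma_1(qN;f)\equiv\gamma_q\rho_1(f)S(N)+p^3\Sigma_1(N;f')\pmod{(pN)^3}
\]
for all $N$. Induction on $s\ge0$ now shows that
\begin{equation}\label{Wsmall}
\Sigma_1(q^sN;f)\equiv0\pmod{p^{3s}}\qquad\text{for all }f\in\cW.
\end{equation}
The theorem follows on taking $f=1$ in the previous congruence, with $q^{s-1}N$ in place of $N$.\qed

\subsection{Proof of Theorem \ref{main}}
Here $j=j'=1$, and we write $\rho=\rho_1$. By \eqref{Wsmall} with $q=p$, we have $\Sigma_1(N;f)\in N^3\Z_p$ for all $f\in\cW$. In particular $T(N)\in N^3\Z_p$.

Let $f$ be $1$ or $\xi$. We claim that
\begin{equation}\label{cf}
\psi f=\gamma_p\rho(f)+c(f)\xi+w+\partial\tau',\qquad c(f)\in p^3\Z_p,\quad w\in p^\delta\cW,\quad\tau'\in p^\delta\cT.
\end{equation}
For $n\ge4$ this is Lemma \ref{reflect} together with \eqref{split}, since $n\ge5$ forces $p\ge7$. For $n=3$ we have $\partial1=(k+\frac23)^3-k^3=2\xi$, and we take $\tau'=\tau-\tau(0)$. From \eqref{cf} and \eqref{tel},
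\begin{equation}\label{step}
\Sigma_1(pN;f)\equiv\gamma_p\rho(f)S(N)+c(f)T(N)\pmod{p^\delta N^3}.
\end{equation}

To compute $c(f)$, apply Proposition \ref{residue} to $fh$, where $h(k)=\sum_{i=1}^p(k+i)^{-2}$. We have $h(pk+r)=p^{-2}(k+1)^{-2}+h_r(k)$, with
\[
h_r(k)=\sum_{l=1}^{p-1}\frac1{(pk+l)^2}+\sum_{l=1}^r\left(\frac1{(pk+p+l)^2}-\frac1{(pk+l)^2}\right)\in\cR.
\]
The functional $F\mapsto\rho((k+1)^{-2}F)$ maps $\cT$ to $\Z_p$, and sends $1$ to $0$ and $\xi$ to $1$. By \eqref{cf}, its value on $\psi f$ is $c(f)$ modulo $p^\delta$. Therefore
\begin{equation}\label{cformula}
c(f)\equiv p^2\gamma_p\rho(fh)-p^2\rho\Big(\sum_{r=0}^{p-1}U_r(k)f(pk+r)h_r(k)\Big)\pmod{p^\delta}.
\end{equation}
Recall that $p\mid H^{(3)}_{p-1}$ for $p\ge5$, and that $p^2\mid H^{(3)}_{p-1}$ and $p\mid H^{(4)}_{p-1}$ for $p\ge7$. Expanding $h_r$ shows that
\begin{equation}\label{hr}
h_r\equiv-p\beta_r+3p^2(2k+1)H_r^{(4)}
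\end{equation}
modulo $p^2$, and modulo $p^3$ if $p\ge7$. Also $U_r(k)f(pk+r)\equiv A(r)f(r)\pmod p$, while $\rho(h)=0$ and $\rho(\xi h)=p$. Hence
\begin{equation}\label{cvalues}
c(1)\equiv p^3\kappa,\qquad c(\xi)\equiv p^3\kappa'\pmod{p^4}.
\end{equation}
With \eqref{step}, this proves the theorem for $n=3,4$.

Now let $n\ge5$. By \eqref{Umod}, $U_r\equiv A(r)+pk\,\G_p(a)^nP'(r)\pmod{p^2}$, where $P(y)=(y+1)_m^n$ has degree $p-1$. By \eqref{cformula} and \eqref{hr}, the required congruence $c(1)\equiv p^3\kappa\pmod{p^5}$ follows from
\[
\sum_{r=0}^{p-1}P'(r)\equiv\sum_{r=0}^{p-1}P'(r)H_r^{(3)}\equiv\sum_{r=0}^{p-1}P(r)H_r^{(4)}\equiv0\pmod p.
\]
The first sum vanishes because $\deg P'<p-1$. For the others let $(Q,l)$ be $(P',3)$ or $(P,4)$, put $D=p-1-m$, and work modulo $p$. Then $Q(r)=0$ for $D<r<p$. For $0\le r\le D$ we have $Q(D-r)=(-1)^lQ(r)$ and $H^{(l)}_{D-r}=-(-1)^lH^{(l)}_{m+r}$. Thus
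\[
-2\sum_{r=0}^DQ(r)H_r^{(l)}=\sum_{r=0}^DQ(r)\big(H^{(l)}_{m+r}-H_r^{(l)}\big)=\sum_{i=1}^m\sum_{r=0}^D\frac{Q(r)}{(r+i)^l}.
\]
As $n\ge5$, the quotient $Q(y)/(y+i)^l$ is a polynomial of degree $p-5$ which vanishes at $-1,\dots,-m$. So each inner sum extends over all of $\F_p$, and is zero.\qed

\subsection{Proof of Theorem \ref{sharp}}
By \eqref{step} and \eqref{cvalues}, $T(pN)\equiv p^3\kappa'T(N)\pmod{p^4N^3}$. Hence $T(p^s)\equiv\xi(0)(p^3\kappa')^s\pmod{p^{3s+1}}$, and the first claim follows from Theorem \ref{main}.

Let $n=p-1$ and work modulo $p$. Then $A(r)=(r+1)^{p-1}$, $\xi(r)=(r+1)^2$ and $\gamma_p=S(p)=-1$. We use Glaisher's congruence $H^{(2)}_{p-1}\equiv\frac23pB_{p-3}\pmod{p^2}$ \cite{Glaisher}. Changing the order of summation,
\[
\kappa=2\sum_{i=1}^{p-1}\frac{p-1-i}{i^3}+\frac23B_{p-3}=\frac23B_{p-3},
\]
\[
\kappa'=-1+2\sum_{i=1}^{p-1}\frac1{i^3}\sum_{l=i+1}^{p-1}l^2=-1-\sum_{i=1}^{p-1}\frac{(i+1)(2i+1)}{3i^2}=-\frac13.
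\]
This gives the second claim.\qed

\subsection{Proof of Theorem \ref{depth}}
Take $(j,j')=(1,t)$ and $B=\Psi1$. By Proposition \ref{residue}, $\rho_t(B)=-(-p)^{t-1}\G_p(\frac1n)^n$. By \eqref{UV}, the term $N^nA_t(N)\tau(N)$ arising from Lemma \ref{reflect} is half the sum of the last $m$ terms of $S(pN)$. Hence
\[
\Sigma_t(N;B)=\tfrac12\big(S(pN)+S(pN-m)\big)\equiv S(pN)\pmod{p^n}.
\]
By Lemma \ref{degree} with $l=\ell-1$, and by parity, $B$ is congruent modulo $p^\ell$ to a combination of the $d$ monomials $x_t^i$ with $0\le i\le\ell-3$ and $i\equiv t-1\pmod2$. Put $y_K=K+\frac{n-t}{2n}$, and define $v_0,\dots,v_{d-1}\in\Q$ by the Vandermonde system
\[
\sum_{K=0}^{d-1}v_Ky_K^i=\rho_t(x_t^i)\qquad\text{for these }i.
\]
They do not depend on $p$. For $p>n\ell$ and $0\le K,K'<d$, the numbers $A_t(K)$, $y_K+y_{K'}$ and the nonzero $y_K-y_{K'}$ are $p$-adic units. So $v_K\in\Z_p$ and $\sum_Kv_KB(K)\equiv\rho_t(B)\pmod{p^\ell}$. This is the theorem, with
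\[
w_N=\frac{v_{N-1}}{A_t(N-1)}-\frac{v_N}{A_t(N)},\qquad v_d=0.
\]
For $(t,\ell)=(2,4)$ and any $p\ge5$, the same argument gives $B\equiv\rho_2(B)x_2\pmod{p^4}$, and setting $k=0$ yields \eqref{half}. Finally, \eqref{two} follows by eliminating $\kappa$ from the cases $N=1,2$ of Theorem \ref{main}, since $p\nmid(n-1)(2n-1)$.\qed

\section{The proof of Theorem \ref{basic}}\label{Basic}
This section is independent of the previous ones. Fix a primitive $M$th root of unity $\zeta$, and put $z=\zeta e^{\eps/M}$ and $z^{1/2}=\zeta^{(M+1)/2}e^{\eps/(2M)}$ in $\C[[\eps]]$. We must prove the congruence modulo $\eps^3$. Let $v=z^n$ and
\[
\br i_u=v^ie^u-v^{-i}e^{-u},\qquad\br i=\br i_0,\qquad\br r!=\br1\cdots\br r,\qquad\cH_r=\sum_{i=1}^r\br i^{-2}.
\]
Then $\br{i+M}_u=\br i_{u+n\eps}$ and $\br{-i}_{-u}=-\br i_u$. The $k$th term of $z^{(1-n)/2}\cS(MN;z)$ is $\alpha(k)w(k)$, where
\[
\alpha(k)=\prod_{i=1}^k\frac{\br{i+m}_{-\eps}^n}{\br i^n},\qquad w(k)=z^{nk+(n-1)/2}+z^{-nk-(n-1)/2}.
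\]
Counting the vanishing factors shows that $\alpha(MK+r)=O(\eps^n)$ for $D<r<M$. With $u_K=(nK+\frac{n-1}2)\eps$, set
\[
b_K=\sum_{r=0}^D\alpha(MK+r)w(MK+r),\qquad b_K^*=2\cosh(Mu_K)\prod_{i=1}^K\left(\frac{\sinh M(ni-1)\eps}{\sinh Mni\eps}\right)^n.
\]
Then $b^*_K$ is the $K$th term of $z^{(1-n)M^2/2}\cS(N;z^{M^2})$. Moreover
\[
C:=(-1)^D\frac{\br D!}{\br m!^{n-1}}=z^{(n-1)(M^2-1)/2}\frac{(v^{-2};v^{-2})_D}{(v^2;v^2)_m^{n-1}}.
\]
So it suffices to prove that for all $K\ge0$,
\begin{equation}\label{goal}
\frac{b_K}{b_K^*}\equiv C\left(1-2n(n-1)\eps^2\left(\frac{M^2-1}{24}+\cH_m\right)\right)\pmod{\eps^3}.
\end{equation}

\subsection{The case $K=0$}
For $0\le r\le D$ let
\[
\alpha^\circ(r)=\prod_{i=1}^r\frac{\br{i+m}^{n-1}\br{i+m}_{-n\eps}}{\br i^n}=\frac{(-1)^r\br D!}{\br r!\br{D-r}!}\left(\frac{\br{r+1}\cdots\br{r+m}}{\br m!}\right)^{n-1}.
\]
As in \cite{Guo,HW}, we use the terminating $q$-binomial theorem, here in the form
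\[
\sum_{r=0}^D\frac{(-1)^r\br D!}{\br r!\br{D-r}!}v^{lr}=\prod_{i=1}^D(1-v^{l+2i-D-1}).
\]
The product $(\br{r+1}\cdots\br{r+m})^{n-1}w(r)$ is a combination of the $v^{lr}$ with $l=-D-1,-D+1,\dots,D+1$. Only the two extreme terms contribute. Their coefficients are $c$ for $l=D+1$ and $(-1)^D/c$ for $l=-D-1$, where $c=v^{D(m+1)/2}z^{(n-1)/2}$. Since $cv^{D(D+1)/2}=e^{Mu_0}$, we get
\[
\sum_{r=0}^D\alpha^\circ(r)w(r)=Cb_0^*.
\]
The second derivative of $\log\br i_u$ at $u=0$ is $-4\br i^{-2}$, so
\[
\alpha(r)\equiv\alpha^\circ(r)\big(1+2n(n-1)\eps^2(\cH_{m+r}-\cH_m)\big)\pmod{\eps^3}.
\]
At $\eps=0$ we have $\cH_{M-1}=-\frac14\sum_{i=1}^{M-1}\csc^2\frac{\pi i}M=-\frac{M^2-1}{12}$, and $\alpha^\circ(r)w(r)$ is proportional to $Y(r)=(\br{r+1}\cdots\br{r+m})^nw(r)$. It remains to show that at $\eps=0$,
\[
\sum_{r=0}^DY(r)(2\cH_{m+r}-\cH_{M-1})=0.
\]
There $Y(D-r)=Y(r)$ and $\cH_{m+D-r}=\cH_{M-1}-\cH_r$. So the sum equals
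\[
\sum_{r=0}^DY(r)(\cH_{m+r}-\cH_r)=\sum_{i=1}^m\sum_{r=0}^D\frac{Y(r)}{\br{r+i}^2}.
\]
Each quotient is a Laurent polynomial in $v^r$ whose exponents are odd and less than $M$ in absolute value. As $n\ge3$, it vanishes for $D<r<M$. The inner sum therefore extends over all $r$ modulo $M$, and is zero.

\subsection{The passage from $K-1$ to $K$}
Put $F_r(u)=\prod_{i=1}^r\br i_{u-u_0}^n$. Note that $nD$ is even, so $v^{D/2}=z^{nD/2}$ is an integral power of $z$. From $\br{MK+i+m}_{-\eps}=-\br{D+1-i}_{-u_K-u_0}$ we get
\[
b_K=\alpha(MK)F_D(-u_K)Z(u_K),\qquad Z(u)=\sum_{r=0}^D(-1)^{nr}\frac{v^{r-D/2}e^u+v^{D/2-r}e^{-u}}{F_r(u)F_{D-r}(-u)}.
\]
Let also $\Pi(u)=\prod_{i=1}^{M-1}\br i_{u-n\eps/2}$ and $\sigma(u)=\sinh Mu/(M\sinh u)$. The series $Z,\Pi\in\C[[\eps,u]]$ are even in $u$, by the substitutions $r\mapsto D-r$ and $i\mapsto M-i$. At $\eps=0$ we have $\Pi=M\sigma$ and
\[
\Pi(u)^nZ(u)=\sum_{r=0}^D\big(\br{r+1}_u\cdots\br{r+m}_u\big)^n\big(v^{r-D/2}e^u+v^{D/2-r}e^{-u}\big).
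\]
The summand is a Laurent polynomial in $v^re^u$ with odd exponents from $-M$ to $M$ and extreme coefficients $1$. It is $O(u^n)$ for $D<r<M$. So the sum is $2M\cosh Mu+O(u^3)$. By evenness,
\[
Z(u)/Z(0)\equiv\cosh(Mu)\,\sigma(u)^{-n},\qquad\Pi(u)/\Pi(0)\equiv\sigma(u)\mod(\eps,u)^3.
\]
For $K\ge1$ put $s=(nK-1)\eps$ and $s'=nK\eps$. Then $F_D(-u_K)=\prod_{i=m+1}^{M-1}\br i_s^n$ and $F_D(-u_{K-1})=\prod_{i=-D}^{-1}\br i_s^n$, so
\[
\frac{\alpha(MK)F_D(-u_K)}{\alpha(MK-M)F_D(-u_{K-1})}=\left(\frac{\prod_{i=0}^{M-1}\br i_s}{\prod_{i=1-M}^0\br i_{s'}}\right)^n=\left(\frac{\sinh s\cdot\Pi(s+\frac{n\eps}2)}{\sinh s'\cdot\Pi(s'-\frac{n\eps}2)}\right)^n.
\]
It follows that
\[
\frac{b_K/b_K^*}{b_{K-1}/b_{K-1}^*}\equiv\left(\frac{\sigma(s')}{\sigma(s)}\cdot\frac{\sigma(s+\frac{n\eps}2)}{\sigma(s'-\frac{n\eps}2)}\cdot\frac{\sigma(u_{K-1})}{\sigma(u_K)}\right)^n\pmod{\eps^3}.
\]
Now $\sigma(u)=1+\frac{M^2-1}6u^2+O(u^4)$. In the three quotients, the squares of the arguments differ by $1$, $n-1$ and $-n$ times $\eps(s+s')$. So the right side is $1$ modulo $\eps^3$, which proves \eqref{goal}.\qed

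\section{The proof of Theorem \ref{gauss}}\label{Gauss}
Write $\eta=\omega^{(q-1)a}$ with $a=j/n$. Let $j_i$ be as in \eqref{eigen}, and put $a_i=j_i/n$ and $m_i=pa_{i+1}-a_i$. The operator $\psi^e$ on $\cT\otimes\Q$ is compact, and has the form
\[
\psi^ef(k)=\sum_{r=0}^{q-1}\mathcal U_r(k)f(qk+r).
\]
Its $r$th summand is triangular in the basis of powers of $k-\frac r{1-q}$. Hence
\[
\Tr\psi^e=\frac1{1-q}\sum_{r=0}^{q-1}\mathcal U_r\left(\frac r{1-q}\right).
\]

Fix $r$, with base $p$ digits $r_0,\dots,r_{e-1}$. Put $k_e=r/(1-q)$ and $k_i=pk_{i+1}+r_i$. Then $k_0=k_e$ and $-1\le k_i\le0$. Let $c_i=k_i+1-a_i\in(-1,1)$ and $d_i=pc_{i+1}-c_i=p-1-m_i-r_i$. Write $[\,\cdot\,]$ for the indicator of a condition. By \eqref{UV} and the reflection formula,
\[
\mathcal U_r(k_0)=\left(\prod_{i=0}^{e-1}(-1)^{r_i}\frac{\G_p(-k_i)\G_p(c_i)}{\G_p(1-a_i)}(pc_{i+1})^{[d_i<0]}\right)^n.
\]
Put $t_i=-c_i$ if $c_i<0$, and $t_i=1$ otherwise. Then
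\[
\G_p(c_i)(pc_{i+1})^{[d_i<0]}=(-p)^{[c_{i+1}<0]}\,\G_p(\{c_i\})\,t_{i+1}/t_i.
\]
Indeed, if $d_i\ne0$, then $c_i$ is a unit and $c_{i+1}$ has the sign of $d_i$, while if $d_i=0$, then $c_i=pc_{i+1}$. In both cases the identity follows from the functional equation of $\G_p$.

The factors $t_{i+1}/t_i$ cancel in the product, and the total exponent of $-p$ is $\sum_i\big(\{c_i\}-k_i-(1-a_i)\big)$. For $r=q-1$ all $k_i$ equal $-1$, and we get $\mathcal U_r(k_0)=q^n$. For $r<q-1$, formula \eqref{GK} gives
\[
\mathcal U_r(k_0)=\left(-\omega^r(-1)\frac{g(\eta\omega^r)g(\omega^{-r})}{g(\eta)}\right)^n=(-q)^n\binom{\eta\omega^r}{\omega^r}^n,
\]
where $\binom{\chi_1}{\chi_2}=\chi_2(-1)J(\chi_1,\overline\chi_2)/q$. By Greene's definition \cite{Greene}, his function with parameters $\eta,\dots,\eta;\varepsilon,\dots,\varepsilon$ and argument $1$ is ${}_nF_{n-1}=\frac q{q-1}\sum_{r=0}^{q-2}\binom{\eta\omega^r}{\omega^r}^n$. Thus
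\[
\Tr\psi^e=(-q)^{n-1}\,{}_nF_{n-1}+\frac{q^n}{1-q}.
\]
Applying this to every $q^s$ gives the Fredholm determinant
\[
\det(1-X\psi^e)=L(\eta,X)\prod_{i\ge n}(1-q^iX).
\]

Let $\gamma=(-g(\overline\eta))^n/q$. By \eqref{eigen}, the image of $1-\gamma^{-1}\psi^e$ lies in the kernel of $\rho_j\ne0$. The Fredholm determinant of a compact operator $u$ vanishes at every $X$ for which $1-Xu$ is not invertible \cite{Serre}, so ours vanishes at $X=1/\gamma$. The valuation of $\gamma$ is $\sum_i(j_i-1)<ne$. The zero therefore comes from $L(\eta,X)$.\qed

\section{Remarks}\label{Rem}
\subsection{Examples}
The following values illustrate \eqref{p5}.
\[
\begin{array}{c|c|c|c|c}
(n,p)&\text{modulus}&S(p)&\gamma_p&p^3\xi(0)\kappa\\\hline
(3,7)&7^4&1084&741&7^3\\
(4,5)&5^4&394&519&-5^3\\
(6,7)&7^5&7818&2330&16\cdot7^3
\end{array}
\]
In each case \eqref{WP} fails modulo $p^4$. On the other hand, \eqref{p5} shows that it does hold modulo $p^4$ for $(n,p)=(6,37)$ and $(8,17)$, where $p\mid7n-5$. For $(n,p)=(9,5)$, both sides of \eqref{half} are $445$ modulo $5^4$.

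\subsection{What remains open}
Theorem \ref{sharp} shows that the exponent $3s$ cannot be raised uniformly in $n$ and $p$. We have not shown that for each fixed $n$ there is a prime $p\equiv1\pmod n$ with $p\nmid\xi(0)\kappa$. Nor do we have a closed form for $\kappa$ modulo $p$ except when $n=p-1$. The primes $2$ and $3$ are not treated in Theorems \ref{tower} and \ref{gauss}.

\end{document}
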